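\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\operatorname{d}\!}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textsc{Singular tangent vectors of harmonic maps and minimal surfaces for Hitchin representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the harmonic map of a Hitchin representation need not be regular.
On every compact Riemann surface of genus at least two, and in every rank $n\geq 3$, its differential can meet all walls of the Weyl chamber.
We obtain the same conclusion for minimal surfaces in rank $n\geq 5$.
We prove a decoupling estimate whose rate depends only on the smallest gap between the eigenvalues of the Higgs field.
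We use it to find, inside the Hitchin section, an almost split summand of rank two whose harmonic map has a fold.
\end{abstract}

\section{Introduction and statement of the main result}

This paper compares two objects attached to a compact Riemann surface $X$ of genus at least $2$ and a point of the Hitchin base
\[
 \mathcal{B}_n=\bigoplus_{j=2}^n H^0(X,K^j)\ni (q_2,\ldots ,q_n).
\]
The first is the Hitchin representation $\pi_1(X)\to\operatorname{SL}(n,\mathbb{R})$ constructed in~\cite{Hit2}.
The second is its equivariant harmonic map
\[
 f\colon \widetilde{X}\to \operatorname{SL}(n,\mathbb{R})/\operatorname{SO}(n),
\]
which is a minimal surface exactly when $q_2=0$.
By F.~Labourie's theorem~\cite{Lab} the representation is Borel Anosov.
Hence the vector-valued distance between the images of two distant points of $\widetilde{X}$ stays uniformly away from the walls of the Weyl chamber, see~\cite{KLP}.
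We ask whether this also holds infinitesimally.

For a tangent vector $v\neq 0$ of $X$, the vector $\dd f(v)$ is a real symmetric endomorphism, well defined up to conjugation.
We call $v$ \emph{$k$-singular} if the $k$-th and $(k+1)$-st largest eigenvalues of $\dd f(v)$ coincide.
We call $f$ \emph{regular} if there are no $k$-singular vectors for any $k$.
The map $f$ is regular near the Fuchsian point $0\in\mathcal{B}_n$.
It is also regular if $n=2$, and if $n=3$ and $q_2=0$ (Section~\ref{sec:low}).
Our main result answers the general question in the negative.

\begin{theorem}\label{thm:main}
Let $X$ be any compact Riemann surface of genus at least $2$.
\begin{enumerate}
\item For every $n\geq 3$ there is a non-empty open set $\mathcal{U}\subset\mathcal{B}_n$ over which $f$ has $k$-singular vectors for all $1\leq k\leq n-1$.
\item For $n\geq 5$ the set $\mathcal{U}$ can be chosen to meet $\{q_2=0\}$. Thus the conclusion holds for some Hitchin minimal surfaces.
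\end{enumerate}
\end{theorem}

The range of $n$ in the first part is optimal.
The theorem also excludes the first order condition in C.~Davalo's theory of nearly geodesic immersions~\cite{Dav}, whichever flag manifold is used.

\begin{corollary}\label{cor:omega}
Take a point of $\mathcal{U}$ and a non-zero $\omega\in\mathbb{R}^n$ with $\sum\omega_i=0$.
Then for some $v\neq 0$ the list of eigenvalues of $\dd f(v)$, taken in a suitable order, is orthogonal to $\omega$.
\end{corollary}

One motivation for the question is the study of pointwise properties of $f$.
In rank two, regularity is the theorem of R.~Schoen and S.-T.~Yau~\cite{SY} and J.~Sampson~\cite{Sam} that the Jacobian of $f$ does not vanish.
In any rank, Q.~Li~\cite{Li} proved that $f$ is an immersion, so $\dd f(v)$ avoids the vertex of the chamber.
This is the strongest general result in this direction known to us.
S.~Dai and Q.~Li~\cite{DL1} conjectured that $f$ is never tangent to a flat, see also~\cite{LiSurvey}.
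They proved this for cyclic Higgs bundles~\cite{DL2}, and N.~Sagman and O.~To\v{s}i\'c~\cite{ST} extended their result to other groups.
A plane tangent to a flat contains $k$-singular vectors for every $k$, so the conjecture would follow if a single wall were always avoided.
Theorem~\ref{thm:main} shows that each of these strengthenings is false.

We have not seen the regularity question stated in print in this generality.
We stress that we do not decide the conjecture of Dai and Li itself, nor the regularity of minimal surfaces in rank $4$.

A second motivation is the large-scale theory of Hitchin's equations, developed among others by B.~Collier and Q.~Li~\cite{CL}, T.~Mochizuki~\cite{Moc}, and N.~Sagman and P.~Smillie~\cite{SS}.
Away from the discriminant, a harmonic map of high energy is exponentially close to a map into a flat.
Its tangent vectors therefore come exponentially close to the walls.
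Whether they reach the walls depends on the sign of the error term, which the decoupling estimates do not control.

To determine this sign, we arrange that two sheets of the spectral curve are joined at two nearby branch points, while a third sheet passes between them without meeting them.
The third sheet changes the real structure on the first two.
As a result, the corresponding rank two harmonic map has opposite orientations near the two branch points, and it folds in between.
The third sheet stays very close to one of the others, so the ratio of the largest to the smallest eigenvalue gap is unbounded in our family.
For this reason we prove a variant of the estimates of C.~Simpson~\cite{Simp2} and T.~Mochizuki~\cite{Moc} whose rate does not involve that ratio.
The use of a symmetric pairing to normalize the decoupled metric is due to Q.~Li and T.~Mochizuki~\cite{LM}, see also~\cite{MocSz}.
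The final step is the sign change argument for conical intersections of G.~Herzberg and H.~C.~Longuet-Higgins~\cite{HLH}.

In Section~\ref{sec:prep} we collect standard facts and choose the spectral curves.
Section~\ref{sec:model} describes the local model.
In Section~\ref{sec:analysis} we compare it with the harmonic metric.
Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:omega}.

\section{Preparatory material}\label{sec:prep}

\subsection{Notation and standard results}

Let $(E,\theta)$ be a Higgs bundle of rank $n$, and write $\theta=A\dd z$ in a local coordinate.
A Hermitian metric $h$ is \emph{harmonic} if in holomorphic frames
\begin{equation}\label{eq:Hitchin}
 \partial_{\bar z}(h^{-1}\partial_z h)=[A,A^{\dag}],
\end{equation}
where $\dag$ denotes the $h$-adjoint.
Adding a scalar $1$-form to $\theta$ does not affect this equation.
Endomorphisms are measured in the Hilbert--Schmidt norm.
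We use the following two results.

\begin{theorem}\label{thm:standard}
\begin{enumerate}
\item \textup{(Simpson's main estimate, \cite[Proposition~2.1]{Moc})}
Let $h$ be harmonic on $\{|z|<2\rho\}$, and let the eigenvalues of $A$ be bounded there by $\Lambda$.
Then $|A|_h\leq c(n,\rho)(1+\Lambda)$ on $\{|z|\leq\rho\}$.
\item \textup{(\cite[Lemma~3.1]{Simp1})}
If $h_0$ and $h=h_0(s\,\cdot,\cdot)$ are harmonic metrics for the same Higgs bundle, then $\tr s$ is subharmonic.
\end{enumerate}
\end{theorem}

Let $C$ be a non-degenerate symmetric holomorphic pairing on $E$ for which $\theta$ is symmetric.
A metric $h$ is \emph{compatible} with $C$ if $C\colon E\to E^*$ is an isometry.
In that case $h(x,y)=C(x,\kappa y)$ for an antilinear involution $\kappa$.
The fixed points of $\kappa$ form a Euclidean vector bundle $E_{\mathbb{R}}$, on which $h=C$.
For a real tangent vector $v$, the operator
\[
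 H_v=\theta(v)+\theta(v)^{\dag}
\]
commutes with $\kappa$, and we regard it as a symmetric endomorphism of $E_{\mathbb{R}}$.
Its eigenvalues are denoted by $\mu_1(v)\geq\cdots\geq\mu_n(v)$.

If $h_0$ and $h=h_0(s\,\cdot,\cdot)$ are both compatible with $C$, then $s$ and $s^{1/2}$ are $C$-orthogonal.
In particular, the eigenvalues $s_j$ of $s$ satisfy
\begin{equation}\label{eq:trace}
 2(\tr s-n)=\tr s+\tr s^{-1}-2n=\sum_{j=1}^n\frac{(s_j-1)^2}{s_j}.
\end{equation}

\subsection{The Hitchin section}

Let $P=\lambda^n+p_1\lambda^{n-1}+\cdots+p_n$ with $p_j\in H^0(X,K^j)$, and let $t>0$.
Consider
\[
 E=K^{(n-1)/2}\oplus K^{(n-3)/2}\oplus\cdots\oplus K^{(1-n)/2}.
\]
In a coordinate chart we identify $E$ with $\mathcal{O}[\lambda]/(P)$, the summands being generated by $1,\lambda,\ldots,\lambda^{n-1}$.
Let $\theta$ be multiplication by $t\lambda\dd z$.
Let $C(x,y)$ be the coefficient of $\lambda^{n-1}$ in the remainder of $xy$ modulo $P$.
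This pairing is globally defined and non-degenerate, and $\theta$ is symmetric for it.
Where the roots $\lambda_j$ of $P$ are distinct, we have
\begin{equation}\label{eq:C}
 C(x,y)=\sum_{j=1}^n\frac{x(\lambda_j)\,y(\lambda_j)}{P'(\lambda_j)}.
\end{equation}

The Higgs bundles of the Hitchin section~\cite{Hit2} are generated under the Higgs field by $K^{(n-1)/2}$, so they are determined by their characteristic polynomials.
Hence $E$, with the traceless part of $\theta$, belongs to that section.
It is stable, and it has a harmonic metric $h$, unique up to a constant factor~\cite{Hit1,Simp1}.
Pulling back the dual metric by $C$ gives another harmonic metric.
By uniqueness we may therefore scale $h$ to be compatible with $C$, and we always do so.

Up to a universal non-zero factor, $\dd f(v)$ is the traceless part of $H_v$.
Thus $v$ is $k$-singular if and only if $\mu_k(v)=\mu_{k+1}(v)$.
The condition $q_2=0$ reads
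\begin{equation}\label{eq:conformal}
 n\sum_j\lambda_j^2=\Big(\sum_j\lambda_j\Big)^2 .
\end{equation}

\subsection{Choice of differentials}\label{sec:choices}

The canonical system of $X$ has no base points.
So there are holomorphic $1$-forms $m,u$ and a point $p$ such that $m$ has a simple zero at $p$ and $u(p)\neq 0$.
Choose a coordinate $w$ centered at $p$ with $m=w\dd w$.
After rescaling $u$ and adding a multiple of $m$ to it, we may assume
\[
 u=(1+w+O(w^2))\dd w .
\]
For small $\delta\in\mathbb{C}$ put $q=m^2-\delta u^2$.
The next lemma is a special case of a normal form of J.~Hubbard and H.~Masur~\cite{HM}.

\begin{lemma}\label{lem:normal}
There are coordinates $z=Z_\delta(w)$ on a fixed neighbourhood of $p$ and numbers $a(\delta)$, both holomorphic in $\delta$, such that $Z_0(w)=w$, $a(0)=0$ and $q=(z^2-a(\delta))\dd z^2$.
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the Banach algebra of absolutely convergent power series on a small closed disc, and let $\mathcal{A}^1=\{Z\colon Z'\in\mathcal{A}\}$.
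The holomorphic map
\[
 \mathcal{A}^1\times\mathbb{C}\to\mathcal{A},\qquad (Z,a)\mapsto (Z^2-a)(Z')^2
\]
has differential $(\xi,c)\mapsto 2w\xi+2w^2\xi'-c$ at $(w,0)$.
This sends $(w^j,0)$ to $2(j+1)w^{j+1}$, so it is an isomorphism.
The inverse function theorem gives the claim.
\end{proof}

Write $m=M(z,\delta)\dd z$ and $u=U(z,\delta)\dd z$.
Then $M^2-\delta U^2=z^2-a(\delta)$ and $M(z,0)=z$.
Differentiating at $\delta=0$ gives
\[
 2z\,\partial_\delta M(z,0)=U(z,0)^2-a'(0),
\]
whence $a'(0)=1$ and $\partial_\delta M(0,0)=1$.
From now on $\eps>0$ is small, and $\delta=\eps^2+O(\eps^4)$ is defined by $a(\delta)=\eps^2$.
We have
\begin{equation}\label{eq:MU}
 \begin{gathered}
 M^2-\delta U^2=z^2-\eps^2,\\
 M=z+\eps^2\big(1+O(|z|+\eps^2)\big),\qquad U=1+z+O(|z|^2+\eps^2).
 \end{gathered}
\end{equation}
Throughout, implied constants may depend on $n,X,m,u$, but not on $\eps$.
We set
\begin{equation}\label{eq:t}
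 t=T\eps^{-2},\qquad T=700\,n .
\end{equation}

We treat the two parts of Theorem~\ref{thm:main} together, as Case~I and Case~II.
Let $\ell=n-3$ in Case~I and $\ell=n-4\geq 1$ in Case~II.
With $i=\sqrt{-1}$, put
\[
 y_j=\frac{j}{\ell+1},\qquad c_j=j\,(i+\eps y_j)\qquad (1\leq j\leq\ell).
\]

In Case~I we take
\[
 P=(\lambda^2-q)(\lambda-m)\prod_{j=1}^{\ell}(\lambda-c_ju).
\]

In Case~II, consider the equation $n(b^2+\sum c_j^2)=(b+\sum c_j)^2$ for $b$.
For $\eps=0$ its solutions are
\[
 b=\frac{iS_1\pm\sqrt{n((n-1)S_2-S_1^2)}}{n-1},\qquad S_1=\sum_{j=1}^{\ell}j,\quad S_2=\sum_{j=1}^{\ell}j^2 .
\]
The radicand is positive because $S_1^2\leq\ell S_2$.
Let $b=b(\eps)$ be the continuation of the solution with positive real part.
Put
\[
 \Sigma=b+\sum_j c_j,\qquad \beta=\frac{\Sigma}{nb-\Sigma},\qquad
 \gamma=\frac{n(3+\beta^2)-(1+\beta)^2}{2n}\,m^2-\delta u^2 .
\]
The number $\beta$ stays bounded, since $\re(nb-\Sigma)\to(n-1)\re b(0)>0$.
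We take
\[
 P=(\lambda^2-q)(\lambda-m)\,\big((\lambda-c_\ell u)(\lambda-bu-\beta m)+\gamma\big)\prod_{j=1}^{\ell-1}(\lambda-c_ju).
\]

\begin{lemma}\label{lem:minimal}
In Case~II we have $q_2=0$.
\end{lemma}

\begin{proof}
The sum of the roots of $P$ is $\Sigma u+(1+\beta)m$.
The sum of their squares is
\[
 3m^2-2\delta u^2+\sum_j c_j^2u^2+(bu+\beta m)^2-2\gamma .
\]
Substitute these in~\eqref{eq:conformal}.
The terms in $u^2$ not containing $\delta$ cancel by the choice of $b$, the terms in $um$ by the choice of $\beta$, and the remaining ones by the choice of $\gamma$.
\end{proof}

\subsection{The sheets of the spectral curve}

In the coordinate $z$ the roots of $P$ are the \emph{inner roots} $\pm\sqrt{z^2-\eps^2}$ and $M$, together with $n-3$ \emph{outer roots} $\nu_j$.
For $z=\eps=0$ the outer roots are $i,2i,\ldots,\ell i$, and also $b(0)$ in Case~II.
These numbers are distinct and non-zero.
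Hence the $\nu_j$ are holomorphic on a fixed disc.
Since $\gamma=O(|z|^2+\eps^2)\dd z^2$, we have
\begin{equation}\label{eq:outer}
 \begin{aligned}
 \nu_j&=c_j(1+z)+O(|z|^2+\eps^2) &&(1\leq j\leq\ell),\\
 \nu_{\ell+1}&=b+O(|z|+\eps^2) &&(\text{Case II}).
 \end{aligned}
\end{equation}
We fix $c_0>0$ and then $\rho_0>0$ such that the following holds on $\{|z|<2\rho_0\}$ for all small $\eps$.
All roots are uniformly bounded, $|\nu_j|\geq c_0$, $|\nu_j-\nu_l|\geq c_0$ for $j\neq l$, $|U|\geq 1/2$, and the inner roots have modulus at most $c_0/2$.

\begin{lemma}\label{lem:gap}
For small $\eps$, the roots of $P$ are single-valued on the annulus $2\eps\leq|z|\leq\rho_0$.
Any two of them differ there by at least $\eps^2/(20|z|)$.
\end{lemma}

\begin{proof}
Let $r=z\sqrt{1-\eps^2/z^2}$, with the principal branch.
Then $|r-z|\leq\eps^2/|z|\leq|z|/4$, and $|M-z|\leq|z|/4$ by~\eqref{eq:MU}.
So $|2r|$ and $|M+r|$ lie between $\frac32|z|$ and $\frac52|z|$, and $|z|\geq 4\eps^2/|z|$.
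Moreover,
\[
 |M-r|=\frac{|\delta|\,|U|^2}{|M+r|}\geq\frac{\eps^2}{20|z|}.
\]
Every difference involving an outer root has modulus at least $c_0/2$, whereas $\eps^2/|z|\leq\eps/2$.
\end{proof}

\section{Description of the local model}\label{sec:model}

\subsection{Local splitting of the Higgs bundle}

We introduce the rescaled coordinate $\zeta=z/\eps$.

\begin{prop}\label{prop:split}
Over $\{|z|<2\rho_0\}$ there is a $\theta$-invariant and $C$-orthogonal holomorphic decomposition
\[
 E=V\oplus L_0\oplus L_1\oplus\cdots\oplus L_{n-3}.
\]
The $L_j$ are line bundles, and $\theta$ acts by $tM\dd z$ on $L_0$ and by $t\nu_j\dd z$ on $L_j$ for $j\geq 1$.
The bundle $V$ has a holomorphic frame $e_+,e_-$ with
\begin{equation}\label{eq:frame}
 \begin{gathered}
 C(e_\pm,e_\pm)=0,\qquad C(e_+,e_-)=1,\\
 \theta e_+=T(\zeta+1)\,e_-\dd\zeta,\qquad \theta e_-=T(\zeta-1)\,e_+\dd\zeta .
 \end{gathered}
\end{equation}
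\end{prop}

\begin{proof}
Put $Q=z^2-\eps^2$ and $\Upsilon=\sqrt{\delta}\,U$, where $\sqrt{\delta}=\eps+O(\eps^3)$.
Then $M^2-Q=\Upsilon^2$ has no zeros.
Hence the factors $\lambda^2-Q$, $\lambda-M$ and $\lambda-\nu_j$ of $P$ are pairwise coprime at every point of the disc.
This gives the decomposition, with $V\cong\mathcal{O}[\lambda]/(\lambda^2-Q)$.
By~\eqref{eq:C} it is orthogonal, and on $V$
\[
 C(x,y)=\sum_{\lambda^2=Q}\frac{x(\lambda)\,y(\lambda)}{2\lambda(\lambda-M)W(z,\lambda)},\qquad W=\prod_j(\lambda-\nu_j(z)).
\]

The function $W$ has a holomorphic square root on the bidisc $\{|z|<2\rho_0,\ |\lambda|<c_0\}$.
So $i\Upsilon\sqrt{W}$ defines a unit of $\mathcal{O}[\lambda]/(\lambda^2-Q)$.
If we use it as a new generator of $V$, the pairing becomes
\[
 C(x,y)=-\Upsilon^2\sum_{\lambda^2=Q}\frac{x(\lambda)\,y(\lambda)}{2\lambda(\lambda-M)} .
\]
For $j=0,1$ the residues of $\lambda^j/((\lambda^2-Q)(\lambda-M))$ add up to zero.
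This gives
\[
 C(1,1)=1,\qquad C(1,\lambda)=M,\qquad C(\lambda,\lambda)=Q .
\]
Consequently the sections $e'_\pm=\lambda-(M\pm\Upsilon)$ are isotropic, and $C(e'_+,e'_-)=-2\Upsilon^2$ has no zeros.
From $Q=(M+\Upsilon)(M-\Upsilon)$ we also get
\[
 \lambda e'_\pm=-(M\pm\Upsilon)\,e'_\mp .
\]

By~\eqref{eq:MU}, the function $M\pm\Upsilon$ does not vanish at $z=\pm\eps$.
As the product of these two functions is $(z+\eps)(z-\eps)$, it follows that $M\pm\Upsilon=-g^{\pm1}(z\pm\eps)$ for a nowhere vanishing holomorphic function $g$.
Hence $\lambda e'_+=(z+\eps)\,ge'_-$ and $\lambda\, ge'_-=(z-\eps)\,e'_+$.
Dividing $e'_+$ and $ge'_-$ by a square root of $-2g\Upsilon^2$ and using $t\eps^2=T$, we obtain~\eqref{eq:frame}.
\end{proof}

Notice that the two zeros of $\zeta^2-1$ occur in different entries of $\theta|_V$.
For a rank two bundle of the Hitchin section they would occur in the same entry.

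\subsection{The model metric}

Let $R\geq 2$.
On $\{|\zeta|\leq R\}$ consider metrics on $V$ for which $e_+\perp e_-$ and $|e_\pm|^2=e^{\pm\psi}$.
They are compatible with $C$.
In the unitary frame $\hat e_\pm=e^{\mp\psi/2}e_\pm$ we have
\begin{equation}\label{eq:unitary}
 \theta|_V=T\begin{pmatrix}0&(\zeta-1)e^{\psi}\\ (\zeta+1)e^{-\psi}&0\end{pmatrix}\dd\zeta ,
\end{equation}
and~\eqref{eq:Hitchin} becomes
\begin{equation}\label{eq:psi}
 \psi_{\zeta\bar\zeta}=T^2\big(|\zeta-1|^2e^{2\psi}-|\zeta+1|^2e^{-2\psi}\big).
\end{equation}
Let $\psi_R$ be the solution whose boundary values are those of
\[
 \psi_\infty=\tfrac12\log\left|\frac{\zeta+1}{\zeta-1}\right| .
\]
It exists because $\pm(c-T^2(R+1)^2|\zeta|^2)$ are a supersolution and a subsolution for large $c$.
It is unique because the right-hand side of~\eqref{eq:psi} is increasing in $\psi$.
Put $\chi_R=\psi_\infty-\psi_R$.

\begin{lemma}\label{lem:fold}
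We have $\chi_R(-\bar\zeta)=-\chi_R(\zeta)$.
There is $c_*>0$, independent of $R$, such that
\[
 \chi_R(x+iy)\geq c_*\,x\qquad\text{for } 0\leq x\leq\tfrac12,\ |y|\leq 1 .
\]
\end{lemma}

\begin{proof}
The substitution $\psi(\zeta)\mapsto-\psi(-\bar\zeta)$ preserves~\eqref{eq:psi} and $\psi_\infty$.
So the first statement follows from uniqueness.

In particular, $\chi_R$ vanishes on the boundary of the half-disc $D_R=\{|\zeta|<R,\ \re\zeta>0\}$.
It tends to $+\infty$ at $\zeta=1$, and elsewhere in $D_R$ it satisfies
\[
 (\chi_R)_{\zeta\bar\zeta}=2T^2|\zeta^2-1|\sinh(2\chi_R).
\]
By the maximum principle $\chi_R>0$ in $D_R$.
Hence $\psi_R\leq\psi_2$ on $\partial D_2$.
Comparison for~\eqref{eq:psi} extends this inequality to $D_2$, which means $\chi_R\geq\chi_2$ there.

Finally, $\chi_2$ is positive in $D_2$.
By Hopf's lemma $\partial_x\chi_2>0$ on the segment $\{x=0,\ |y|\leq1\}$.
The estimate follows by compactness.
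\end{proof}

From now on we set
\[
 \rho=\sqrt{2\eps\rho_0},\qquad R=\rho/\eps,\qquad \chi=\chi_R .
\]
The circle $|z|=\rho$ is the core of the annulus of Lemma~\ref{lem:gap}, and $R>2$ for small $\eps$.
The \emph{model metric} $h_0$ on $E$ over $\{|z|\leq\rho\}$ is the orthogonal sum of the metric on $V$ given by $\psi_R$ and the flat metrics $|x|^2=|C(x,x)|$ on the $L_j$.
It is harmonic and compatible with $C$.

On the circle $|z|=\rho$ the two non-zero entries of~\eqref{eq:unitary} have equal modulus.
So $\theta$ is $h_0$-normal there, and its eigenlines are $h_0$-orthogonal.
By compatibility, \emph{every $C$-orthonormal eigenbasis of $\theta$ at a point of this circle is $h_0$-orthonormal}.

\section{Asymptotic analysis of the harmonic metric}\label{sec:analysis}

\subsection{A differential inequality for the spectral projectors}

The following statement holds for any harmonic bundle.
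It requires no upper bound on the eigenvalues.

\begin{prop}\label{prop:inequality}
Let $h$ be a harmonic metric for $\theta=A\dd z$ on a plane domain.
Assume that any two of the $n$ eigenvalues $\lambda_j$ of $A$ differ by at least $d>0$.
Let $\pi_j$ be the spectral projectors, and put $\Phi=\log\big(\frac1n\sum_j|\pi_j|_h^2\big)\geq 0$.
Then
\[
 \Phi_{z\bar z}\geq\frac{d^2}{n^2}\big(1-e^{-\Phi}\big).
\]
\end{prop}

\begin{proof}
Let $S=\sum_j|\pi_j|^2$, and let $D$ be the $(1,0)$-part of the Chern connection.
The $\pi_j$ are holomorphic and commute with $A$.
So~\eqref{eq:Hitchin} gives $\partial_{\bar z}D_z\pi_j=[A,[A^\dag,\pi_j]]$, and hence
\[
 S_{z\bar z}=\sum_j|D_z\pi_j|^2+\sum_j|[A^\dag,\pi_j]|^2 .
\]
Since $|S_z|^2\leq S\sum_j|D_z\pi_j|^2$, we obtain
\begin{equation}\label{eq:Bochner}
 \Phi_{z\bar z}\geq\frac1S\sum_j|[A,\pi_j^\dag]|^2 .
\end{equation}

Fix $j$, let $x$ be a unit vector in the image of $\pi_j$, and put $\xi=\pi_j^\dag x$.
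Then $\pi_j=h(\cdot,\xi)\,x$, $h(x,\xi)=1$ and $|\xi|=|\pi_j|$.
Therefore
\[
 |\xi-\pi_j\xi|^2=|\pi_j|^4-|\pi_j|^2 .
\]
On the other hand $(A-\lambda_j)\xi=[A,\pi_j^\dag]x$, so
\[
 \xi-\pi_j\xi=\sum_{l\neq j}\frac{\pi_l\,[A,\pi_j^\dag]\,x}{\lambda_l-\lambda_j}.
\]
As $(\sum_l|\pi_l|)^2\leq nS$, it follows that
\[
 |\pi_j|^4-|\pi_j|^2\leq \frac{nS}{d^2}\,|[A,\pi_j^\dag]|^2 .
\]
We sum over $j$ and use $\sum_j|\pi_j|^4\geq S^2/n$.
This gives $\sum_j|[A,\pi_j^\dag]|^2\geq d^2(S-n)/n^2$.
Together with~\eqref{eq:Bochner}, this proves the claim.
\end{proof}

\subsection{Analysis on the annulus}

We return to the Higgs bundle of Section~\ref{sec:choices} and its harmonic metric $h$.

\begin{lemma}\label{lem:decay}
On the circle $|z|=\rho$ we have $\Phi=O(\eps^{12})$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:standard}, the coefficient $A$ of $\theta=A\dd z$ satisfies
\begin{equation}\label{eq:A}
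 |A|_h=O(\eps^{-2})\qquad\text{on }\{|z|\leq\rho_0\}.
\end{equation}
On the annulus of Lemma~\ref{lem:gap}, the eigenvalues of $A$ differ by at least $T/(20|z|)\geq T/(20\rho_0)$.
Lagrange's formula for $\pi_j$ then gives $|\pi_j|_h=O(\eps^{-2(n-1)})$.

In the coordinate $\sigma+i\vartheta=\log(z/\rho)$ the annulus is the cylinder
\[
 |\sigma|\leq L,\qquad L=\tfrac12\log\frac{\rho_0}{2\eps}.
\]
By the previous paragraph, $\Phi\leq B$ on it for some $B=O(L)$.
In this coordinate the coefficient of $\theta$ is $zA$, whose eigenvalues differ by at least $T/20=35n$.
Let $\Delta=\partial_\sigma^2+\partial_\vartheta^2$.
Proposition~\ref{prop:inequality} yields
\[
 \Delta\Phi\geq 70^2\big(1-e^{-\Phi}\big)\geq 70^2\,\frac{\Phi}{1+\Phi}.
\]

We apply the maximum principle twice.
First, $\Delta\Phi\geq\alpha^2\Phi$ with $\alpha=70/\sqrt{1+B}$, so
\[
 \Phi\leq B\,\frac{\cosh(\alpha\sigma)}{\cosh(\alpha L)}.
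\]
For $|\sigma|\leq L/2$ this is at most $2Be^{-\alpha L/2}$.
Since $B=O(L)$, the last expression is less than $1$ for small $\eps$.

Second, on $|\sigma|\leq L/2$ we now have $\Delta\Phi\geq\frac12 70^2\,\Phi$.
The same comparison gives
\[
 \Phi|_{\sigma=0}\leq 2\exp\Big(-\frac{70\,L}{2\sqrt2}\Big)=O\big(\eps^{70/(4\sqrt2)}\big),
\]
and $70/(4\sqrt2)>12$.
\end{proof}

\subsection{Comparison with the model}

\begin{prop}\label{prop:comparison}
Write $h=h_0(s\,\cdot,\cdot)$.
Then $|s-\operatorname{id}|_{h_0}=O(\eps^6)$ on $\{|z|\leq\rho\}$.
\end{prop}

\begin{proof}
At a point with $|z|=\rho$, let $x_1,\ldots,x_n$ be a $C$-orthonormal eigenbasis of $\theta$.
Then $\pi_j=C(\cdot,x_j)\,x_j$, so compatibility of $h$ gives $|\pi_j|_h=|x_j|_h^2$.
The basis is $h_0$-orthonormal.
Hence, by Lemma~\ref{lem:decay},
\[
 \tr s=\sum_j|x_j|_h^2=\sum_j|\pi_j|_h\leq n\,e^{\Phi/2}=n+O(\eps^{12}).
\]
By Theorem~\ref{thm:standard} this bound on $\tr s$ holds on the whole disc.
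The claim follows from~\eqref{eq:trace}.
\end{proof}

Let $E^0_{\mathbb{R}}$ and $H^0_v$ be defined like $E_{\mathbb{R}}$ and $H_v$, using $h_0$ in place of $h$.
The map $s^{1/2}$ preserves $C$ and is an isometry from $h$ to $h_0$.
We use it to identify $E_{\mathbb{R}}$ with $E^0_{\mathbb{R}}$.

\begin{corollary}\label{cor:close}
If $v$ is based in $\{|z|\leq\rho\}$ and $|\dd\zeta(v)|=1$, then $|H_v-H_v^0|=O(\eps^5)$.
\end{corollary}

\begin{proof}
Under the identification, $H_v$ is the sum of $s^{1/2}\theta(v)s^{-1/2}$ and its $h_0$-adjoint.
By~\eqref{eq:A} we have $|\theta(v)|=O(\eps^{-1})$ in either metric.
Now apply Proposition~\ref{prop:comparison}.
\end{proof}

\section{Crossing of eigenvalues and proof of the main result}\label{sec:proof}

\subsection{A topological criterion}

\begin{lemma}\label{lem:criterion}
Let $v\colon\mathcal{S}\to TX\setminus 0$ be a continuous map from a closed square.
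Assume that $\mu_k>\mu_{k+1}$ on $\partial\mathcal{S}$.
Assume also that the bundle over $\partial\mathcal{S}$ spanned by the eigenvectors of $H_v$ for $\mu_1,\ldots,\mu_k$ is not orientable.
Then $v(\mathcal{S})$ contains a $k$-singular vector.
The same is true for all nearby points of $\mathcal{B}_n$.
\end{lemma}

\begin{proof}
If $\mu_k>\mu_{k+1}$ on all of $\mathcal{S}$, the bundle extends to $\mathcal{S}$ and is trivial, a contradiction.

The hypotheses involve only the traceless part of $H_v$, and they persist under uniformly small perturbations.
The normalized harmonic metric depends continuously on the point of $\mathcal{B}_n$, so they define an open condition.
\end{proof}

\subsection{Eigenvalues of the model}

Fix $e\in\{0,1,\ldots,\ell\}$ and put
\[
 \eta=\frac{e+1/2}{\ell+1}\in(0,1),\qquad \mathcal{S}=[-\eps^3,\eps^3]^2 .
\]
To $(x,\phi)\in\mathcal{S}$ we assign the tangent vector $v$ at $\zeta=x+i\eta$ determined by
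\[
 \dd\zeta(v)=\exp\Big(i\phi-\frac i2(\alpha_++\alpha_-)\Big),\qquad
 \alpha_\pm=\arg(1\pm\zeta)\in\Big(-\frac\pi2,\frac\pi2\Big).
\]
As $\alpha_++\alpha_-$ vanishes for $x=0$, we have $\dd\zeta(v)=1+O(\eps^3)$.

\begin{prop}\label{prop:model}
Put $k=\ell-e+2$ in Case~I and $k=\ell-e+3$ in Case~II.
There is $c>0$ such that the following holds on $\partial\mathcal{S}$ for small $\eps$.
\begin{enumerate}
\item All eigenvalues of $H^0_v$ have modulus at least $c\,\eps^3$.
\item Exactly $k$ of them are positive.
\item The sum of the positive eigenspaces is a non-orientable bundle.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $H_v^0$ preserves the decomposition of Proposition~\ref{prop:split}.

We begin with the line bundles.
A root $\nu$ of $P$ contributes the eigenvalue $2T\eps^{-1}\re(\nu\dd\zeta(v))$.
By~\eqref{eq:MU} and~\eqref{eq:outer}, over $\mathcal{S}$ we have
\[
 M=i\eps\eta+\eps^2+O(\eps^3),\qquad
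 \nu_j=ji+j\eps(y_j-\eta)+O(\eps^2)\quad(1\leq j\leq\ell).
\]
So the eigenvalues are the following.
\begin{center}
\begin{tabular}{c|c}
\hline
Summand & Eigenvalue of $H_v^0$\\
\hline
$L_0$ & $2T\eps+O(\eps^2)$\\
$L_j$, $1\leq j\leq\ell$ & $2Tj\,(y_j-\eta)+O(\eps)$\\
$L_{\ell+1}$ (Case II) & $2T\eps^{-1}\re b+O(1)$\\
\hline
\end{tabular}
\end{center}
They all have modulus at least $\eps$ on $\mathcal{S}$.
Since $y_j>\eta$ exactly when $j>e$, precisely $k-1$ of them are positive.
The corresponding real line bundles are defined on all of $\mathcal{S}$, hence trivial.

We turn to $V$.
With $G=T|\zeta^2-1|^{1/2}$, the upper and lower entries of~\eqref{eq:unitary} are $-Ge^{-\chi+i\alpha_-}$ and $Ge^{\chi+i\alpha_+}$.
Therefore, in the frame $\hat e_\pm$,
\[
 H_v^0|_V=\begin{pmatrix}0&\Xi\\ \overline{\Xi}&0\end{pmatrix},\qquad
 \Xi=2G\,e^{i(\alpha_--\alpha_+)/2}\sinh(\chi-i\phi).
\]
Its eigenvalues are $\pm|\Xi|$.
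By Lemma~\ref{lem:fold}, $\chi$ has the sign of $x$, and $|\chi|\geq c_*|x|$.
Since
\[
 |\sinh(\chi-i\phi)|^2=\sinh^2\chi+\sin^2\phi ,
\]
we get $|\Xi|\geq c\,\eps^3$ on $\partial\mathcal{S}$.
This proves the first two assertions.

The real and imaginary parts of $\sinh(\chi-i\phi)$ have the signs of $x$ and $-\phi$ respectively.
The other factors of $\Xi$ do not vanish on $\mathcal{S}$.
Hence $\Xi$ has winding number $\pm1$ along $\partial\mathcal{S}$.

The real vectors of $V$ are $\xi\hat e_++\bar\xi\hat e_-$ with $\xi\in\mathbb{C}$.
Such a vector is an eigenvector for $|\Xi|$ exactly when $\xi^2$ is a positive multiple of $\Xi$.
So a continuous choice of unit eigenvector changes sign after one turn around $\partial\mathcal{S}$.
The positive eigenbundle is thus the sum of a M\"obius band and a trivial bundle.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
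Fix $\eps$ so small that the error in Corollary~\ref{cor:close} is less than the number $c\,\eps^3$ of Proposition~\ref{prop:model}, for each of the finitely many values of $e$.
Then on $\partial\mathcal{S}$ all operators on the segment from $H^0_v$ to $H_v$ are invertible.
Their positive eigenbundles are therefore isomorphic.
In particular, for $H_v$ we have $\mu_k>0>\mu_{k+1}$ on $\partial\mathcal{S}$, and the hypotheses of Lemma~\ref{lem:criterion} hold.

Let $e$ run from $0$ to $\ell$.
On a neighbourhood of our point of $\mathcal{B}_n$ we find $k$-singular vectors for $2\leq k\leq n-1$ in Case~I, and for $3\leq k\leq n-1$ in Case~II.

If $v$ is $k$-singular, then $-v$ is $(n-k)$-singular.
This supplies $k=1$ in both cases.
It also supplies $k=2$ in Case~II, because there $n-2\geq3$.
By Lemma~\ref{lem:minimal}, the point constructed in Case~II lies on $\{q_2=0\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:omega}]
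For a permutation $\tau$ put $F_\tau(v)=\sum_j\omega_{\tau(j)}\mu_j(v)$.
Since $\sum\omega_j=0$, this depends only on the traceless part of $H_v$.
Suppose that none of the $F_\tau$ vanishes.
As $TX\setminus0$ is connected, each has a constant sign.

At a $k$-singular vector, $F_\tau$ agrees with $F_{\tau\circ(k\ k+1)}$.
Such vectors exist for all $k$, and the adjacent transpositions generate the symmetric group.
So all the $F_\tau$ have the same sign.
This contradicts $\sum_\tau F_\tau=0$.
\end{proof}

\subsection{The cases of low rank}\label{sec:low}

For $n=2$ a vector $v$ is singular only if $\dd f(v)=0$, which is excluded by~\cite{Sam,SY}.

For $n=3$ and $q_2=0$ the Higgs bundle is cyclic.
For every $v\neq0$ there is a unitary frame in which
\[
 \theta(v)=\begin{pmatrix}0&0&c\\ a&0&0\\ 0&a&0\end{pmatrix},\qquad a>0,
\]
and the strict inequality $|c|<a$ holds, see~\cite{DL1,DL2}.
The characteristic polynomial of $H_v$ is $\mu^3-(2a^2+|c|^2)\mu-2a^2\re c$.
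Its discriminant is at least
\[
 4\big((2a^2+|c|^2)^3-27a^4|c|^2\big),
\]
which is positive by the inequality of arithmetic and geometric means.
So $f$ is regular.

Thus all Hitchin harmonic maps of rank $n\geq 2$ are regular if and only if $n=2$.
For minimal surfaces the corresponding statement is true for $n\leq3$ and false for $n\geq5$.

\end{document}
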